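# A short proof of the Popa–Schnell theorem on smooth fibre spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popa and Schnell proved that the base of a smooth fibre space $X\to Y$ with fibre $F$ and $\kappa(F)\ge0$ is of general type exactly when $\kappa(X)=\kappa(F)+\dim Y$. We give a proof that uses no Hodge modules, no theory of degenerating Hodge structures and no fibre products. They are replaced by one elementary estimate. The relevant cohomology classes are restrictions of smooth forms on a total space, so their Hodge norms are bounded.

## 1. Introduction

We work over $\mathbb C$. A *smooth fibre space* is a smooth surjective morphism $f\colon X\to Y$ with connected fibres between smooth projective varieties. We write $F$ for a very general fibre, $n=\dim F$ and $d=\dim Y$. We assume $d\ge1$, since the case $d=0$ is trivial. Line bundles are often written additively.

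**Theorem 1** (Popa–Schnell [PS, Theorem A]). *Let $f\colon X\to Y$ be a smooth fibre space with $\kappa(F)\ge 0$. Then $Y$ is of general type if and only if $\kappa(X)=\kappa(F)+\dim Y$.*

The "only if" part is a theorem of Viehweg from 1983. The contribution of [PS] is the "if" part.

### Earlier proofs

The known proofs follow the method of Kovács [Ko] and Viehweg–Zuo [VZ]. One takes a root of a pluricanonical form on a cover $Z$ and applies the Kodaira–Spencer maps of $Z\to Y$ repeatedly. This produces a subsheaf of a tensor power of $\Omega_Y$, to which a theorem of Campana and Păun applies. The difficulty is that $Z\to Y$ has singular fibres even though $f$ has none. One must show that they do not destroy the positivity of the subsheaf.

- Popa and Schnell use Viehweg's fibre product trick, the Hodge module construction of [PS17], and Popa and Wu's weak positivity theorem for Hodge modules [PW].
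- Park [Pa] extends the theorem to quasi-projective varieties. He combines the construction of [PS17] with a new logarithmic fibre product trick.
- Fujino and Fujisawa [FF] generalize Park's results. They use his fibre product trick, variations of mixed Hodge structure, and a Hodge-theoretic weak positivity theorem.
- A recent preprint of OpenAI [OAI] announces the stronger inequality $\kappa(X)\le\kappa(F)+\kappa(Y)$. It controls the singular fibres through canonical extensions and Schmid's nilpotent orbit theorem. It also uses algebraicity of period images and the canonical bundle formula.

### What is new

We give a direct proof of the following statement, which carries all the information about the family.

**Proposition 2.** *Let $f\colon X\to Y$ be a smooth fibre space and $D$ any divisor on $Y$. Suppose that $H^0(X,mK_X-f^*D)\neq0$ for some $m\ge1$. Then there are integers $r\ge1$ and $0\le k\le n$, a line bundle $M$ on $Y$, and an injection of sheaves*
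$$M\hookrightarrow (K_Y\otimes\Omega_Y^{\otimes k})^{\otimes r}$$
*such that $mM-rD$ is pseudo-effective.*

The new point is estimate (3) below, which follows from a partition of unity and compactness. It needs no information about the singular fibres of $Z\to Y$, their monodromy, or the shape of the discriminant. Hodge theory is used only where the family is smooth, and only in its classical form. The criterion of Campana–Păun and Viehweg's half of the theorem are quoted, as they are in [PS].

Step 1 of our proof is the Viehweg–Zuo construction. It is applied to the pluricanonical form itself, as in [OAI]. Describing Kodaira–Spencer maps by smooth representatives and extending $L^2$ metrics on their kernels are ideas found in Berndtsson–Păun–Wang [BPW]. Their fibrewise curvature hypotheses cover canonically polarized and Calabi–Yau families, and they ask whether explicit methods can replace the Hodge modules in [PS17]. Brunebarbe and Cadorel [BC] avoid the asymptotics of Hodge metrics in a related problem, where logarithmic poles along the whole discriminant are allowed.

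The proof of Theorem 1 occupies §§3–4. Section 5, which is not needed for it, recovers the superadditivity results of [PS] and Park's extension.

## 2. Quoted results

**Classical Hodge theory** ([Vo, Chapters 5, 6, 10], [Gr]). Let $h\colon Z_0\to Y_0$ be a smooth projective morphism of relative dimension $n$ between smooth quasi-projective varieties. The fibres $Z_y$ may be disconnected. Let $\omega$ be the Fubini–Study form of a projective embedding of $Z_0$.

The algebraic vector bundles $E^q=R^qh_*\Omega^{n-q}_{Z_0/Y_0}$ have fibres $H^{n-q,q}(Z_y)$, and $E^{n+1}=0$. The Kodaira–Spencer map $\theta\colon E^q\to\Omega_{Y_0}\otimes E^{q+1}$ is the connecting homomorphism of
$$0\to h^*\Omega_{Y_0}\otimes\Omega^{p-1}_{Z_0/Y_0}\to\Omega^p_{Z_0}\big/\big(h^*\Omega^2_{Y_0}\wedge\Omega^{p-2}_{Z_0}\big)\to\Omega^p_{Z_0/Y_0}\to0,\qquad p=n-q.$$
In particular it is algebraic. We write $\theta_v$ for its contraction with a tangent vector $v$. We use three facts.

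**(H1)** Let $t_1,\dots,t_d$ be coordinates on an open set $U\subset Y_0$, and put $\partial_j=\partial/\partial t_j$. Let $\beta$ be a smooth $(n-q,q)$-form on $h^{-1}(U)$ with $\bar\partial\beta=\sum_j dt_j\wedge\beta_j$. Then $[\beta]\colon y\mapsto[\beta|_{Z_y}]$ is a holomorphic section of $E^q$, and $\theta_{\partial_j}[\beta]=\pm[\beta_j]$. This is just the connecting homomorphism computed with Dolbeault resolutions.

**(H2)** The Hodge norm of a class in $E^q_y$ is the $L^2$ norm of its harmonic representative. Hence it is at most the $L^2$ norm of any Dolbeault representative. It depends only on the Kähler class of $\omega|_{Z_y}$.

**(H3)** If $G\subset E^q$ is a holomorphic subbundle with $\theta(G)=0$, then $\log\|e\|$ is plurisubharmonic (psh) for every local holomorphic frame $e$ of $\det G$. Indeed, Griffiths' formula [Gr, Theorem 5.2] for the curvature of $E^q$ reads
$$\langle\Theta(v,\bar v)u,u\rangle=\|\theta_vu\|^2-\|\theta_v^*u\|^2,$$
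and curvature decreases in subbundles.

**Plurisubharmonic functions** ([GR], [De]). A psh function defined outside a proper analytic subset of a complex manifold extends uniquely to a psh function if it is locally bounded above near that subset. It always extends if the subset has codimension at least two. A line bundle on a projective manifold is pseudo-effective if it has a singular metric with psh local weights.

**The Campana–Păun criterion** ([CP, Theorem 7.11]; see also [Sc, Theorem 1]). Let $Y$ be smooth projective and $\Delta$ a reduced simple normal crossing divisor, possibly zero. If a positive tensor power of $\Omega_Y(\log\Delta)$ contains a big line bundle as a subsheaf, then $K_Y+\Delta$ is big.

**Viehweg's theorem** ([Vi, Corollary IV]). If $X\to Y$ is a surjective morphism of smooth projective varieties with connected fibres, and $Y$ is of general type, then $\kappa(X)=\kappa(F)+\dim Y$.

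## 3. Proof of Proposition 2

### Step 1. The line bundle $M$

By hypothesis there is a nonzero rational section $s$ of $K_X^{\otimes m}$ with $\operatorname{div}(s)\ge f^*D$. Write $s=u\,\xi^{\otimes m}$, with $\xi$ a rational top form and $u\in\mathbb C(X)$. Let $Z$ be a smooth projective model of the field $\mathbb C(X)(u^{1/m})$ with a morphism $\pi\colon Z\to X$. Then $\pi$ is generically finite, and the line bundle $\pi^*K_X$ has a rational section $\sigma$ with
$$\sigma^m=\pi^*s.$$

Put $h=f\circ\pi$ and fix a Fubini–Study form $\omega$ on $Z$. Choose a dense Zariski open set $Y_0\subset Y\setminus\operatorname{Supp}D$ over which $h$ is smooth. We use the notation of §2 for $Z_0=h^{-1}(Y_0)\to Y_0$.

The section $\sigma$ is holomorphic on $Z_0$. Its image under $\pi^*K_X\to K_Z$ is a top form $\tilde\sigma$, which is nonzero because $\pi$ is generically étale. Since $K_{Z_0}=h^*K_{Y_0}\otimes\Omega^n_{Z_0/Y_0}$, this form defines a nonzero map $\tau_0\colon K_{Y_0}^{-1}\to E^0$. Define algebraic maps
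$$\tau_q\colon K_{Y_0}^{-1}\otimes T_{Y_0}^{\otimes q}\to E^q,\qquad \ell\otimes v_1\otimes\dots\otimes v_q\mapsto\theta_{v_q}\cdots\theta_{v_1}\tau_0(\ell).$$
Let $k\le n$ be the largest index with $\tau_k\ne0$. Then $\theta\circ\tau_k=0$.

On all of $Y$, put $V=K_Y^{-1}\otimes T_Y^{\otimes k}$. Let $Q$ be the quotient of $V$ by the subsheaf of sections that $\tau_k$ kills at the generic point. It is torsion-free of some rank $r\ge1$. After shrinking $Y_0$, the map $\tau_k$ identifies $Q|_{Y_0}$ with a subbundle of $E^k$ killed by $\theta$. Set
$$M=(\textstyle\bigwedge^rQ)^*.$$
This sheaf is reflexive of rank one, hence a line bundle. Dualizing the surjection $V^{\otimes r}\to\bigwedge^rQ$ gives the required injection $M\hookrightarrow(K_Y\otimes\Omega_Y^{\otimes k})^{\otimes r}$.

### Step 2. Smooth representatives

This is the only step that uses the smoothness of $f$. Let $U$ be a coordinate ball around an arbitrary point of $Y$, which need not lie in $Y_0$. Let $t_1,\dots,t_d$ be the coordinates, and put $dt=dt_1\wedge\dots\wedge dt_d$. We use the same symbols for their pullbacks.

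Since $f$ is a submersion, the $t_j$ are part of a coordinate system at every point of $f^{-1}(U)$. So the following hold for smooth $K_X^{-1}$-valued forms on $f^{-1}(U)$.

1. Every $(n+d,0)$-form can be written as $dt\wedge\alpha$, with $\alpha$ of type $(n,0)$.
2. Every $(p,q)$-form $\gamma$ with $dt\wedge\gamma=0$ can be written as $\sum_j dt_j\wedge\gamma_j$, with $\gamma_j$ of type $(p-1,q)$.

Both statements are clear in such coordinates, and local solutions are glued by a partition of unity.

For each sequence $J=(j_1,\dots,j_q)$ in $\{1,\dots,d\}$ of length $q\le k$, we now construct a smooth $K_X^{-1}$-valued $(n-q,q)$-form $\alpha_J$ on $f^{-1}(U)$ with $dt\wedge\bar\partial\alpha_J=0$.

Let $\mathbf 1$ be the tautological section of $K_X\otimes K_X^{-1}$, viewed as a holomorphic $K_X^{-1}$-valued top form. Choose $\alpha_\emptyset$ with $dt\wedge\alpha_\emptyset=\mathbf 1$. Applying $\bar\partial$ gives $dt\wedge\bar\partial\alpha_\emptyset=0$. Given $\alpha_J$, use the second statement to write
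$$\bar\partial\alpha_J=\sum_j dt_j\wedge\alpha_{Jj}.\tag{1}$$
Applying $\bar\partial$ gives $\sum_j dt_j\wedge\bar\partial\alpha_{Jj}=0$. Wedging with all the $dt_i$, $i\ne j$, gives $dt\wedge\bar\partial\alpha_{Jj}=0$. This completes the induction.

Over $U\cap Y_0$, the forms $\beta_J=\sigma\cdot\pi^*\alpha_J$ are scalar-valued. We have $dt\wedge\beta_\emptyset=\tilde\sigma$, so $[\beta_\emptyset]=\tau_0(dt^{-1})$. Since $\pi$ and $\sigma$ are holomorphic, the $\beta_J$ also satisfy (1). Therefore (H1) gives, by induction on $q$,
$$e_J:=\tau_q(dt^{-1}\otimes\partial_{j_1}\otimes\dots\otimes\partial_{j_q})=\pm[\sigma\cdot\pi^*\alpha_J].\tag{2}$$

### Step 3. The estimate

Let $a$ be a meromorphic equation of $D$ on $U$, and let $U'\Subset U$ be a smaller ball. Fix a smooth metric on $K_X$. Below, $C$ denotes various constants independent of $y$.

The form $\pi^*\alpha_J$ is smooth on all of $h^{-1}(U)$, *including the singular fibres of $h$*. Hence its pointwise norm is bounded on the compact set $h^{-1}(\overline{U'})$. Also $s/(a\circ f)$ is holomorphic, so $|\sigma|\le C|a\circ h|^{1/m}$ over $U'\cap Y_0$.

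Restricting a form to a submanifold does not increase its pointwise norm. So (2) and (H2) give, for $y\in U'\cap Y_0$,
$$\|e_J(y)\|^2\le\int_{Z_y}|\sigma|^2\,|\pi^*\alpha_J|^2\,\frac{\omega^n}{n!}\le C\,|a(y)|^{2/m}\int_{Z_y}\omega^n.$$
The last integral is the degree of $Z_y$, which is independent of $y\in Y_0$. Thus
$$\boxed{\ \|e_J\|\le C\,|a|^{1/m}\quad\text{on }U'\cap Y_0.\ }\tag{3}$$

### Step 4. Pseudo-effectivity

Let $Y_1\supset Y_0$ be the open set where $Q$ is locally free. Its complement has codimension at least two. Put $L=M^{-m}\otimes\mathcal O_Y(rD)$. On $Y_0$ we have $L=(\det Q)^{\otimes m}$, so the Hodge metric induces a metric on $L|_{Y_0}$. By (H3), the logarithm of the norm of any local frame of $L$ is psh on $Y_0$.

Fix a point of $Y_1$. On a small ball $U'$ around it, the images of $r$ of the tensors $dt^{-1}\otimes\partial_{j_1}\otimes\dots\otimes\partial_{j_k}$ form a frame of $Q$. Call their index sequences $J_1,\dots,J_r$, and let $e$ be the wedge product of this frame. Then $e^{\otimes m}\otimes a^{-r}$ is a frame of $L$ on $U'$. On $U'\cap Y_0$, the logarithm of its norm is
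$$\varphi=m\log\|e_{J_1}\wedge\dots\wedge e_{J_r}\|-r\log|a|\ \le\ \sum_{i=1}^r\big(m\log\|e_{J_i}\|-\log|a|\big).$$
By (3), $\varphi$ is bounded above. So it extends to a psh function on $U'$.

By uniqueness, these extensions are the local weights of a singular metric on $L^{-1}|_{Y_1}$. Since $Y\setminus Y_1$ has codimension at least two, this metric extends to $Y$ with psh weights. Hence $L^{-1}=mM-rD$ is pseudo-effective. ∎

## 4. Proof of Theorem 1

We need a lemma of Fujita (see [Mo, Proposition 1.14]), and include its short proof.

**Lemma 3.** *Suppose that $\kappa(F)\ge0$ and $\kappa(X)=\kappa(F)+d$. Let $A$ be a general very ample divisor on $Y$. Then $H^0(X,mK_X-f^*A)\ne0$ for some $m\ge1$.*

*Proof.* Choose $l$ and a basis $s_0,\dots,s_N$ of $H^0(X,lK_X)$ such that the associated rational map $\phi$ has image $I\subset\mathbb P^N$ of dimension $\kappa(X)$. Let $\Gamma\subset Y\times I$ be the closure of the image of $(f,\phi)$. On $F$, the map $\phi$ is given by sections of $lK_F$. Hence
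$$\dim\Gamma\le d+\kappa(F)=\dim I.$$
Since $\Gamma$ is irreducible and dominates $Y$, the set $\Gamma\cap(A\times I)$ has dimension less than $\dim I$. So some homogeneous polynomial $P$ of positive degree vanishes on its projection to $I$, but not on $I$. Then $P(s_0,\dots,s_N)$ is a nonzero pluricanonical form vanishing on $f^{-1}(A)$. The divisor $f^*A$ is reduced by Bertini's theorem, and the lemma follows. ∎

*Proof of Theorem 1.* If $Y$ is of general type, the equality is Viehweg's theorem.

Conversely, assume the equality. By Lemma 3, Proposition 2 applies with $D=A$ ample. Then $mM$ is the sum of an ample class and a pseudo-effective class, so $M$ is big. Since $K_Y\subset\Omega_Y^{\otimes d}$, we have $M\hookrightarrow\Omega_Y^{\otimes r(d+k)}$. By the Campana–Păun criterion, $K_Y$ is big. ∎

## 5. Complements

### Superadditivity

The Campana–Peternell conjecture for $Y$ says that $\kappa(Y)\ge\kappa(P)$ whenever $P$ is an effective divisor and $cK_Y-P$ is pseudo-effective for some rational $c>0$. Proposition 2 also yields Proposition G, Theorem H(i) and Theorem C of [PS]. We quote two more results.

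- If $K_Y$ is pseudo-effective, then so is the determinant of every quotient of $\Omega_Y^{\otimes N}$ [CP, Theorem 1.3].
- If $Y$ is not uniruled, then $K_Y$ is pseudo-effective [BDPP].

**Corollary 4.** *Let $f\colon X\to Y$ be a smooth fibre space.*

*(a) If $Y$ is uniruled, then $\kappa(X)=-\infty$.*

*(b) If $K_Y$ is pseudo-effective and $H^0(X,mK_X-f^*D)\neq0$, then $cK_Y-D$ is pseudo-effective for some rational $c>0$.*

*(c) If $\kappa(Y)=0$ and the Campana–Peternell conjecture holds for $Y$, then $h^0(X,mK_X)\le h^0(F,mK_F)$ for all $m\ge1$.*

*(d) The Campana–Peternell conjecture implies $\kappa(X)\le\kappa(F)+\kappa(Y)$.*

*Proof.* (a) Otherwise Proposition 2 applies with $D=0$, and $M$ is pseudo-effective. A general member $g\colon\mathbb P^1\to Y$ of a covering family of rational curves is free. So $g^*\Omega_Y$ is a sum of line bundles of degree $\le0$, and $\deg g^*K_Y<0$. The injection in Proposition 2 then forces $\deg g^*M<0$, a contradiction.

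(b) Put $N=r(d+k)$. The quotient $\Omega_Y^{\otimes N}/M$ has pseudo-effective determinant $Nd^{N-1}K_Y-M$. Multiply this by $m$ and add $mM-rD$.

(c) Let $s_1,\dots,s_\rho\in H^0(X,mK_X)$ be a maximal family that is linearly independent over $\mathbb C(Y)$. Then $\rho\le h^0(F,mK_F)$. If the claim fails, there is a section $s_0=\sum g_is_i$ with $g_i\in\mathbb C(Y)$ and, say, $g_1$ nonconstant. The polar divisor $P$ of $g_1$ has $\kappa(P)\ge1$.

Let $f'\colon X'\to Y$ be the $\rho$-fold fibre power of $f$, with projections $p_j\colon X'\to X$. The determinant $\delta=\det(p_j^*s_i)_{1\le i,j\le\rho}$ is a nonzero section of $mK_{X'}+m(\rho-1)f'^*K_Y$. Replacing $s_1$ by $s_0$ shows that $g_1\delta$ is also holomorphic, so $\delta$ vanishes on $f'^*P$. Apply (b) to $f'$ with $D=P-m(\rho-1)K_Y$. The conjecture then gives $\kappa(Y)\ge1$, a contradiction.

(d) We follow the reduction in [PS]. We may assume $\kappa(X)\ge0$. Then $\kappa(Y)\ge0$, by (a), [BDPP] and the conjecture with $P=0$. After a birational base change, the Iitaka fibration of $Y$ is a morphism. Its very general fibre $G$ has $\kappa(G)=0$. Easy addition and (c) give
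$$\kappa(X)\le\kappa(f^{-1}(G))+\kappa(Y)\le\kappa(F)+\kappa(Y).\qquad∎$$

### The logarithmic case

The same estimate proves Park's extension of the "if" part of Theorem 1, without his logarithmic base change theorem.

**Theorem 5** (Park [Pa]). *Let $f\colon X\to Y$ be a surjective morphism with connected fibres between smooth projective varieties. Let $\Delta\subset Y$ and $B=f^{-1}(\Delta)$ be reduced simple normal crossing divisors, with $f$ smooth over $Y\setminus\Delta$. If $\kappa(F)\ge0$ and $\kappa(K_X+B)=\kappa(F)+d$, then $K_Y+\Delta$ is big.*

*Proof.* Repeat §§3–4 with $K_X+B$, $K_Y+\Delta$ and $T_Y(-\log\Delta)$ in place of $K_X$, $K_Y$ and $T_Y$. Choose $Z$ so that $B'=h^{-1}(\Delta)$ has simple normal crossings, and take $Y_0$ disjoint from $\Delta$. Lemma 3 and Step 1 are unchanged, and so is the whole argument away from $\Delta$. Sets of codimension two are harmless in Step 4. So we only need to bound $\varphi$ above near a general point of a component of $\Delta$. There we write $\Delta=\{t_1=0\}$, with $|t_1|<1/2$.

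Over a neighbourhood of such a point, every stratum of $B$ is smooth over $\Delta$, by generic smoothness. So $dt_2,\dots,dt_d$ are independent on each stratum, while $dt_1/t_1$ has nonzero residues. These $d$ forms are therefore pointwise independent sections of $\Omega_X(\log B)$. Step 2 now applies with $dt_1/t_1$ and $t_1\partial_1$ in place of $dt_1$ and $\partial_1$. It gives (2), where $\alpha_J$ is a smooth $(0,q)$-form with values in $\Omega_X^{n-q}(\log B)\otimes\mathcal O_X(-K_X-B)$.

In Step 3 use the Poincaré-type Kähler form
$$\omega'=\omega-\varepsilon\sum_\nu i\partial\bar\partial\log(-\log|b_\nu|^2)\quad\text{on }Z\setminus B'.$$
Here the $b_\nu$ are sections of small norm defining the components of $B'$, and $\varepsilon>0$ is small. For $y\in Y_0$, the forms $\omega'$ and $\omega$ are cohomologous on $Z_y$. So they give the same volume and the same Hodge norm.

Smooth forms on $Z$ have bounded $\omega'$-norm. If $z$ is a local equation of a component of $B'$, then $|t_1|\le C|z|$, and so
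$$|dz/z|_{\omega'}\le C\,\big|\log|z|\big|\le C\,\big|\log|t_1|\big|.$$
Thus (3) holds with an extra factor $\big|\log|t_1|\big|^n$. After extending $\varphi$ as before to the complement of $\Delta$, we get
$$\varphi\le C+C\log\big|\log|t_1|\big|.$$
For every $\lambda>0$, the psh function $\varphi+\lambda\log|t_1|$ therefore tends to $-\infty$ along $\Delta$. Apply the maximum principle on the discs $|t_1|\le\epsilon$, with $\epsilon$ small and the other coordinates fixed, and let $\lambda\to0$. This bounds $\varphi$ by its supremum on $|t_1|=\epsilon$, so $\varphi$ is locally bounded above.

We obtain a big line bundle in a tensor power of $\Omega_Y(\log\Delta)$, and the Campana–Păun criterion applies. ∎
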